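\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Several fibrations at once]
{An Iitaka inequality for several fibrations at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{{\operatorname{reg}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider finitely many fibrations of one variety whose differentials
satisfy the Brascamp--Lieb condition at one point. We prove an inequality
between the Kodaira dimensions of the variety and of the bases, valid in
every characteristic and for all compact complex manifolds. For complex
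projective varieties we prove the corresponding sharp inequality for the
growth of plurigenera, and we show that, when the bases are of general
type, equality holds only for products.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Iitaka's inequality $C_{n,m}$ compares a variety with the base and the
fiber of one fibration. In this paper we compare a variety $X$ with the
bases of several fibrations $f_i:X\to Y_i$. Given positive rational
weights $c_i$, we call the system $(f_i,c_i)$ \emph{balanced} if
$\dim X=\sum c_i\dim Y_i$ and there is a point $x\in X$ at which all the
$df_i$ are surjective and
$$
\dim V\leq \sum_i c_i\dim df_i(V)
\quad\text{for every subspace } V\subset T_xX .
$$
No hypothesis is made on the fibers. Our results are the following three
theorems.

\begin{thm}\label{A}
Let $X$ and $Y_1,\dots,Y_q$ be smooth projective varieties over an
algebraically closed field of any characteristic, or compact complex
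manifolds. If $(f_i:X\to Y_i,\ c_i)$ is balanced, then
$$
\kappa(X)\geq \sum_i c_i\,\kappa(Y_i).
$$
\end{thm}

For a complex projective variety $X$ with $\kappa(X)\geq0$, let $v(X)$ be
the leading coefficient of its plurigenera, so that
$P_m(X)\sim v(X)\,m^{\kappa(X)}$ for large and sufficiently divisible
$m$. If $X$ is of general type, then $v(X)=\vol(K_X)/(\dim X)!$.

\begin{thm}\label{B}
Let $(f_i:X\to Y_i,\ c_i)$ be a balanced system of smooth complex
projective varieties with $\kappa(Y_i)\geq 0$ for all $i$. If
$\kappa(X)=\sum c_i\kappa(Y_i)$, then
$$
v(X)\geq \prod_i v(Y_i)^{c_i}.
$$
In particular, this holds when all the $Y_i$ are of general type.
\end{thm}

\begin{thm}\label{C}
In Theorem \ref{B}, assume that all the $Y_i$ are of general type. Then
equality holds if and only if $X$ is birational to a product
$X_1\times\dots\times X_s$ in such a way that each $f_i$ is birationally
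equivalent to the projection onto a partial product.
\end{thm}

For example, if a threefold $X$ has three fibrations in curves over
surfaces $Y_1,Y_2,Y_3$ of general type, and the three curves through a
general point have independent directions, then
$$
\vol(K_X)^2\geq \tfrac92\,\vol(K_{Y_1})\vol(K_{Y_2})\vol(K_{Y_3}).
$$
Equality holds exactly for the three projections of a product of three
curves, up to birational equivalence.

Let us place these statements among the known ones. Fujino \cite{F} proved
$C_{n,m}$ for fibers of maximal Albanese dimension, and the general case
in characteristic zero is proved in the recent preprints \cite{O1,O2}. We
do not use these results. The inequality $C_{n,m}$ fails for compact
complex manifolds \cite[\S 15]{U} and in positive characteristic
\cite{CEKZ}, whereas Theorem \ref{A} holds in both settings. We should say
plainly that our theorems do not settle $C_{n,m}$ in positive
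characteristic for smooth generic fibers.

The closest earlier result is Kawamata's product formula \cite{Ka},
recalled as Theorem \ref{kawamata}; see also \cite{CJPW,CP}. It treats one
fibration and involves its fiber. Theorem \ref{B} is a counterpart for
several fibrations, which need not have any common quotient.

The balancing condition is the finiteness criterion of Bennett, Carbery,
Christ and Tao for the Brascamp--Lieb inequality \cite{BCCT}. Its relation
with invariant theory is known from \cite{GGOW}. Our inequality for nef
divisors, Theorem \ref{nef}, is an analogue of Barthe's reverse
Brascamp--Lieb inequality \cite{Ba}. Its proof follows his transport
argument, with Yau's theorem in place of optimal transport. That
substitution goes back to Gromov \cite{Gr}, and the concentration of
Monge--Amp\`ere mass at a point to Demailly \cite{De}. Lehmann and Xiao
\cite{LX} developed this dictionary and proved a rank-one Brascamp--Lieb
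inequality for volumes.

The paper is arranged as follows. Section \ref{s1} collects the known
results that we use. Section \ref{s2} introduces balanced systems and
gives examples. In Section \ref{s3} we compare the canonical divisors of a
balanced system. The three theorems are proved in Section \ref{s4}. The
inequality for nef divisors needed there is proved in Section \ref{s5}.

\begin{notation}
Varieties are irreducible and manifolds are connected.
\begin{itemize}
\item[(i)] We write $n=\dim X$ and $n_i=\dim Y_i$. Bases of dimension zero
have no effect on any statement, and we discard them. A point has $v=1$.
\item[(ii)] A \emph{canonical model} is a normal complex projective
variety with canonical singularities and ample canonical divisor. The
invariants $\kappa$ and $v$ of a singular variety are those of a
resolution.
\item[(iii)] A finite surjective morphism of normal varieties is a
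\emph{quasi-\'etale cover} if it is \'etale in codimension one. By purity,
such covers of $X$ correspond to connected finite \'etale covers of the
smooth locus $X_\reg$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{s1}

In this section we work over $\bC$. Let $Y$ be a smooth projective variety
with $\kappa=\kappa(Y)\geq0$. Its canonical ring is finitely generated
\cite{BCHM}. So, for every sufficiently divisible $l$, the ring
$\bigoplus_k H^0(Y,klK_Y)$ is the homogeneous coordinate ring of the image
$Z$ of the $l$-canonical map, and
\begin{equation}\label{vdeg}
v(Y)=\frac{\deg Z}{\kappa!\,l^{\kappa}} .
\end{equation}
Clearly $v(Y\times Y')=v(Y)v(Y')$. The rest of this section is needed only
for Theorem \ref{C}.

\begin{thm}[{\cite[Theorem 0.1]{Ka}}]\label{kawamata}
Let $X\to Y$ be a surjective morphism of smooth projective varieties with
connected fibers. If $Y$ and the general fiber $F$ are of general type,
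then $v(X)\geq v(Y)v(F)$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{Gu}}]\label{poly}
The tangent sheaf of a canonical model $X$ is slope polystable with
respect to $K_X$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{FKL}}]\label{fkl}
Let $D$ be a big $\bQ$-divisor and $E$ an effective $\bQ$-divisor on a
normal projective variety. If $\vol(D-E)=\vol(D)$, then
$H^0(m(D-E))=H^0(mD)$ for all $m>0$.
\end{thm}

\begin{lem}\label{moving}
Let $p:W\to X$ be a resolution of an $n$-dimensional canonical model.
Suppose that $K_W\sim_\bQ P+E$, where $P$ is semiample, $E$ is effective
and $P^n=K_X^n$. Then $P\sim_\bQ p^*K_X$ and $E$ is $p$-exceptional.
\end{lem}

\begin{proof}
Write $K_W=p^*K_X+E_0$ with $E_0$ effective and exceptional. For
sufficiently divisible $m$, the fixed part of $|mK_W|$ is $mE_0$. By
Theorem \ref{fkl} it is also $mE$. Hence $E=E_0$.
\end{proof}

\begin{lem}\label{cover}
Let $X'\dashrightarrow X$ be a dominant generically finite rational map of
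degree $d$ between canonical models. Then $v(X')\geq d\,v(X)$, with
equality if and only if the map is a quasi-\'etale cover.
\end{lem}

\begin{proof}
Let $p:W\to X'$ and $p':W\to X$ resolve the map. Pulling back
pluricanonical forms gives $K_W\sim_\bQ p'^*K_X+E$ with $E\geq0$, and the
inequality follows. If equality holds, Lemma \ref{moving} shows that $p$
and $p'$ contract the same curves, so that $X'\to X$ is a finite morphism.
Its ramification divisor is $p_*E=0$. The converse is clear.
\end{proof}

We also recall that a quasi-\'etale cover of a canonical model is a
canonical model, and so is a direct factor of one. A canonical model has a
finite automorphism group and no nonzero vector fields.

\section{Balanced systems}\label{s2}

\begin{defn}\label{bal}
Let $k$ be an algebraically closed field and let $c_1,\dots,c_q$ be
positive rational numbers with $\sum c_in_i=n$. A tuple of linear maps
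$B_i:k^n\to k^{n_i}$ is \emph{balanced} if all the $B_i$ are surjective
and $\dim V\leq\sum c_i\dim B_i(V)$ for every subspace $V\subset k^n$. A
system of surjective morphisms $f_i:X\to Y_i$ with weights $c_i$ is
\emph{balanced at} $x\in X$ if the tuple $((df_i)_x)$ is balanced. It is
\emph{balanced} if it is balanced at some point.
\end{defn}

\begin{rem}\label{dual}
Suppose that the $B_i$ are surjective, and let $W_i\subset(k^n)^*$ be the
image of the transpose of $B_i$. If $U$ is the annihilator of $V$, then
$\dim B_i(V)=n_i-\dim(U\cap W_i)$. Hence the tuple is balanced if and only
if
\begin{equation}\label{cot}
\sum_i c_i\dim(U\cap W_i)\leq\dim U
\quad\text{for every subspace }U\subset(k^n)^* .
\end{equation}
\end{rem}

The following is the Hilbert--Mumford criterion for configurations of
subspaces.

\begin{prop}\label{git}
A tuple $B=(B_i)$ is balanced if and only if there are an integer $N>0$,
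with all $Nc_i$ integral, and a polynomial $\Psi$ in the entries of $q$
matrices of sizes $n_i\times n$, such that $\Psi(B)\neq0$ and
\begin{equation}\label{semi}
\Psi(M_1C_1M,\dots,M_qC_qM)
=(\det M)^N\prod_i(\det M_i)^{Nc_i}\,\Psi(C_1,\dots,C_q)
\end{equation}
for all matrices $C_i$ and all $M\in GL_n$, $M_i\in GL_{n_i}$.
\end{prop}

\begin{proof}
By \cite[Theorem 11.1]{Do}, condition \eqref{cot} says that $(W_i)$ is a
semistable point of the product of Grassmannians, for the action of $SL_n$
and the polarization with weights $c_i$. This means that, for some $N$,
an invariant section of $\mathcal O(Nc_1,\dots,Nc_q)$ is nonzero at
$(W_i)$. Such a section is a multihomogeneous polynomial in the maximal
minors of the matrices. It satisfies \eqref{semi} for $M\in SL_n$, and for
scalar $M$ because $\sum Nc_in_i=Nn$. Conversely, a polynomial satisfying
\eqref{semi} vanishes unless all the matrices have full rank, and it
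defines an invariant section.
\end{proof}

\begin{ex}\label{ex}
Let $k=\bC$. Suppose that, for some Hermitian metric on $\bC^n$, the
orthogonal projections $\pi_i$ with kernels $\ker B_i$ satisfy
$\sum c_i\pi_i=\mathrm{id}$. If $\pi_V$ is the orthogonal projection onto
$V$, then
$$
\dim V=\sum c_i\operatorname{tr}(\pi_i\pi_V)\leq\sum c_i\dim B_i(V).
$$
So a tuple of surjections with this property is balanced. This gives the
following examples.
\begin{enumerate}
\item Let $n\geq2$. A system of $n$ fibrations in curves on an $n$-fold,
with independent directions at a general point, is balanced for
$c_i=1/(n-1)$. The case $n=3$ is the example in the introduction.
\item Let a finite group $G$ act on $X$, fixing a point $x$ and acting
irreducibly on $T_xX$. Let $f:X\to Y$ be submersive at $x$, with
$m=\dim Y>0$. By Schur's lemma, the maps $f\circ g$ for $g\in G$ are
balanced for the weights $n/(m|G|)$. Our theorems give
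$\kappa(X)/n\geq\kappa(Y)/m$, and $v(X)^{1/n}\geq v(Y)^{1/m}$ if $X$ and
$Y$ are projective and $Y$ is of general type.
\item Let $C_1,C_2,C_3$ be hyperelliptic curves of genus at least two. Let
$X$ be the quotient of $C_1\times C_2\times C_3$ by the diagonal
hyperelliptic involution, and let $Y_i$ be the similar quotient of the
product of the two curves other than $C_i$. After resolving, we are in the
situation of (1). Lemma \ref{cover} gives
$v(X)^2=2\,v(Y_1)v(Y_2)v(Y_3)$. Here $P_1(X)=0$ and $P_1(Y_i)>0$, so
Theorem \ref{B} does not hold for each plurigenus separately.
\end{enumerate}
\end{ex}

\section{Canonical divisors of a balanced system}\label{s3}

The next statement takes the place of the semipositivity theorems in the
proofs of $C_{n,m}$. It is local in nature, which is why it needs neither
characteristic zero nor a K\"ahler metric.

\begin{thm}\label{ram}
In the situation of Theorem \ref{A}, there is an effective $\bQ$-divisor
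$R$ on $X$ such that
$$
K_X\sim_\bQ\sum_i c_if_i^*K_{Y_i}+R,
$$
and the system is balanced at every point outside the support of $R$.
\end{thm}

\begin{proof}
Suppose that the system is balanced at $x$, and choose $N$ and $\Psi$ as
in Proposition \ref{git} for the differentials at $x$. In local frames of
$T_X$ and of the $f_i^*T_{Y_i}$, the differentials are matrices $B_i$ of
regular functions. By \eqref{semi}, the functions $\Psi(B_1,\dots,B_q)$
glue to a section of
$$
(\det T_X)^{-N}\otimes\bigotimes_i(\det f_i^*T_{Y_i})^{Nc_i}
=\omega_X^{N}\otimes\bigotimes_i f_i^*\omega_{Y_i}^{-Nc_i}.
$$
This section is nonzero at $x$. Let $NR$ be its divisor. The last
assertion follows from Proposition \ref{git}.
\end{proof}

In particular, a balanced system stays balanced when $X$ and the $Y_i$ are
replaced by other smooth birational models.

\section{Main theorems}\label{s4}

\begin{proof}[Proof of Theorem \ref{A}]
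We may assume that $\kappa_i=\kappa(Y_i)\geq0$ for all $i$. Choose $l>0$
such that, for every $i$, the $l$-canonical map
$\varphi_i:Y_i\dashrightarrow Z_i$ has image $Z_i$ of dimension
$\kappa_i$. Put
$$
h=(\varphi_i\circ f_i)_i:X\dashrightarrow Z_1\times\dots\times Z_q,
$$
and let $Z$ be the closure of its image.

Let $m$ be sufficiently divisible. Pulling back, multiplying, and then
multiplying by the section that defines $mR$, we obtain a linear map
\begin{equation}\label{mult}
\bigotimes_i\operatorname{Sym}^{mc_i/l}H^0(Y_i,lK_{Y_i})
\longrightarrow H^0(X,mK_X).
\end{equation}
Its image defines the composite of $h$ with a Segre--Veronese embedding.
Hence $\kappa(X)\geq\dim Z$.

Choose dense Zariski open sets $Y_i^\circ\subset Y_i$ on which $\varphi_i$
is a morphism whose fibers have dimension $n_i-\kappa_i$. Let $X^\circ$ be
the complement of the support of $R$ in $\bigcap f_i^{-1}(Y_i^\circ)$. Let
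$W$ be an irreducible component of a nonempty fiber of $h|_{X^\circ}$,
with its reduced structure. Then $\dim W\geq n-\dim Z$, and $f_i(W)$ lies
in a fiber of $\varphi_i|_{Y_i^\circ}$. So, at a general point $w$ of $W$,
we have $\dim df_i(T_wW)\leq n_i-\kappa_i$. This is true whether or not
$f_i|_W$ is separable. Since the system is balanced at $w$,
$$
n-\dim Z\leq\dim T_wW\leq\sum c_i(n_i-\kappa_i)=n-\sum c_i\kappa_i .
$$
Therefore $\kappa(X)\geq\dim Z\geq\sum c_i\kappa_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We keep the notation of the preceding proof, and take $l$ so divisible
that \eqref{vdeg} holds for every $Y_i$. By assumption,
$$
r:=\dim Z=\kappa(X)=\sum c_i\kappa_i .
$$
If $r=0$, all the numbers $v$ are equal to $1$, so assume $r>0$.

We claim that the projections $Z\to Z_i$, with the weights $c_i$, are
balanced at a general point. Let $x\in X$ be general and $z=h(x)$. By
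generic smoothness, $T_z^*Z$ is a subspace of $T_x^*X$. The image $U_i$ of
the cotangent space of $Z_i$ lies in $T^*_zZ$ and also in the image $W_i$
of the cotangent space of $Y_i$. For $U\subset T_z^*Z$, \eqref{cot} gives
$$
\sum c_i\dim(U\cap U_i)\leq\sum c_i\dim(U\cap W_i)\leq\dim U .
$$
The claim follows from Remark \ref{dual}.

Let $H_i$ be the pull-back to $Z$ of the hyperplane class of $Z_i$. The
rank of \eqref{mult} is the value of the multigraded Hilbert function of
$Z$ at $(mc_i/l)_i$. Hence
$$
v(X)\geq\frac{(\sum c_iH_i)^r}{r!\,l^r}.
$$
Apply Theorem \ref{nef} below to compatible resolutions of $Z$ and the
$Z_i$. Using $r=\sum c_i\kappa_i$ and \eqref{vdeg}, we obtain
$$
v(X)\geq\prod_i\left(\frac{\deg Z_i}{\kappa_i!\,l^{\kappa_i}}\right)^{c_i}
=\prod_i v(Y_i)^{c_i}.
$$
If all the $Y_i$ are of general type, then $\sum c_i\kappa_i=n$, and the
hypothesis on $\kappa(X)$ holds by Theorem \ref{A}.
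\end{proof}

For Theorem \ref{C} we need Shearer's inequality \cite{CGFS} with its
equality case (cf.\ \cite{Fi}). We include the short proof.

\begin{lem}\label{shearer}
Let $S_1,\dots,S_q$ be subsets of $\{1,\dots,s\}$, and put
$I_j=\{i\mid j\in S_i\}$. Assume that $\sum_{i\in I_j}c_i=1$ for all $j$,
and that $I_j\not\subset I_k$ for $j\ne k$. Let $\Sigma$ be a nonempty
finite subset of a product of $s$ sets, and let $\Sigma_{S_i}$ be its
projection to the factors indexed by $S_i$. Then
$|\Sigma|\leq\prod|\Sigma_{S_i}|^{c_i}$. If equality holds, then $\Sigma$
is the product of its projections to the $s$ factors.
\end{lem}

\begin{proof}
Let $\xi=(\xi_j)$ be uniformly distributed on $\Sigma$, and let $H$ denote
entropy. Fix any ordering of $\{1,\dots,s\}$, and let $T_j$ be the set of
indices that precede $j$. Since conditioning does not increase entropy,
\begin{align*}
\log|\Sigma|
&=\sum_j\sum_{i\in I_j}c_iH(\xi_j\mid\xi_{T_j})
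\leq\sum_j\sum_{i\in I_j}c_iH(\xi_j\mid\xi_{T_j\cap S_i})\\
&=\sum_ic_iH(\xi_{S_i})\leq\sum_ic_i\log|\Sigma_{S_i}| .
\end{align*}
Suppose that equality holds. As the ordering is arbitrary, we get
$H(\xi_j\mid\xi_T)=H(\xi_j\mid\xi_{T\cap S_i})$ whenever $j\notin T$ and
$i\in I_j$. Apply this successively for all $i\in I_j$. Since
$\bigcap_{i\in I_j}S_i=\{j\}$, we find $H(\xi_j\mid\xi_T)=H(\xi_j)$. So
the $\xi_j$ are independent, and $\Sigma$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We begin with an observation. Suppose that, at a point where the system is
balanced, the tangent space is a direct sum of nonzero subspaces $V_j$ and
$\ker df_i=\bigoplus_{j\notin S_i}V_j$. Taking $V=V_j$ in Definition
\ref{bal} gives $\sum_{i:\,j\in S_i}c_i\geq1$. Since $\sum c_in_i=n$, it
follows that
\begin{equation}\label{one}
\sum_{i:\,j\in S_i}c_i=1\quad\text{for every } j.
\end{equation}
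As $v$ is multiplicative, this proves the ``if'' part. From now on we
assume that $v(X)=\prod v(Y_i)^{c_i}$.

\medskip
\emph{Step 1. Passage to canonical models.}
We may assume that $X$ and the $Y_i$ map to their canonical models. Let
$P_i$ be the pull-back to $X$ of the canonical divisor of the canonical
model of $Y_i$, and put $P=\sum c_iP_i$. By Theorem \ref{ram},
$K_X\sim_\bQ P+E$ with $E\geq0$. By Theorem \ref{nef},
$$
v(X)\geq P^n/n!\geq\prod v(Y_i)^{c_i}=v(X).
$$
By Lemma \ref{moving}, $P$ is the pull-back of the canonical divisor of
the canonical model of $X$. Each $P_i$ is nef, so it is trivial on the
curves contracted to that model. Thus the $f_i$ descend to morphisms of
canonical models. Changing notation, we assume that $X$ and the $Y_i$ are
canonical models and that
\begin{equation}\label{crepant}
K_X\sim_\bQ\sum c_if_i^*K_{Y_i}.
\end{equation}

\medskip
\emph{Step 2. Each $f_i$ splits on a quasi-\'etale cover.}
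Let $\mathcal G_i$ be the saturated subsheaf of rank $n_i$ of the
reflexive cotangent sheaf of $X$ that is generically spanned by the forms
from $Y_i$. Since $Y_i$ has canonical singularities, its local
pluricanonical forms are regular on a resolution. So their pull-backs are
regular at the codimension one points of $X$. Hence
$$
c_1(\mathcal G_i)=f_i^*K_{Y_i}+R_i,\qquad R_i\geq0 .
$$
Over $(Y_i)_\reg$, the components of $R_i$ are the prime divisors along
which $df_i$ drops rank. By Theorem \ref{poly},
$$
(f_i^*K_{Y_i}+R_i)\cdot K_X^{n-1}\leq\frac{n_i}{n}K_X^n .
$$
Multiply by $c_i$ and add. By \eqref{crepant}, every $R_i$ is zero and all
these inequalities are equalities. The annihilator
$\mathcal F_i\subset T_X$ of $\mathcal G_i$ is therefore zero or a
saturated subsheaf with the same slope as $T_X$. By polystability,
$T_X=\mathcal F_i\oplus\mathcal H_i$ for some $\mathcal H_i$.

Fix $i$ and omit it from the notation. Over $Y_\reg$, the map
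$df:\mathcal H\to f^*T_Y$ is an isomorphism in codimension one, and hence
an isomorphism, because both sheaves are reflexive. So local coordinate
vector fields on $Y_\reg$ lift to $X$. Vector fields on a complex space
have local flows \cite{Kau}, and $f$ is proper. Consequently $f$ is an
analytically locally trivial fiber bundle over $Y_\reg$.

Let $X\to\overline Y\to Y$ be the Stein factorization. Then
$\overline Y\to Y$ is \'etale over $Y_\reg$. Over the inverse image
$\overline Y^\circ$ of $Y_\reg$, the variety $X$ is a bundle whose fiber
$F$ is a canonical model, possibly a point. Since $F$ has finitely many
automorphisms, the scheme of isomorphisms from $F$ to the fibers is finite
and \'etale over $\overline Y^\circ$. Take a connected component, of degree
$e$, and let $Y'$ be the normalization of $Y$ in its function field. Then
$Y'\to\overline Y$ is quasi-\'etale, and there is a dominant rational map
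$F\times Y'\dashrightarrow X$ over $Y$ of degree $e$. By Theorem
\ref{kawamata},
$$
v(F\times Y')=e\,v(F)\,v(\overline Y)\leq e\,v(X).
$$
By Lemma \ref{cover}, $F\times Y'\to X$ is a quasi-\'etale cover.

\medskip
\emph{Step 3. All the $f_i$ split on one cover.}
Among the quasi-\'etale covers
$$
g:X'=Z_1\times\dots\times Z_s\to X
$$
with $\dim Z_j>0$ for all $j$, choose one with $s$ maximal. Then no
quasi-\'etale cover of any $Z_j$ is a product of two varieties of positive
dimension.

Fix $i$, and take a quasi-\'etale cover of $X$ that dominates both $X'$ and
the cover $F\times Y'$ of Step 2. The fundamental group of
$F_\reg\times Y'_\reg$ is a product. So this cover is dominated by a
product $X''=F''\times Y''$ of quasi-\'etale covers of $F$ and $Y'$. Let
$p_1,p_2$ be the projections of $X''$.

There are no nonzero homomorphisms between $p_1^*T_{F''}$ and
$p_2^*T_{Y''}$ in either direction. Indeed, restriction to a general slice
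would give a nonzero vector field on $Y''$ or on $F''$. So every direct
summand of $T_{X''}$ has the form $\mathcal A\oplus\mathcal B$, with
$\mathcal A\subset p_1^*T_{F''}$ and $\mathcal B\subset p_2^*T_{Y''}$. We
apply this to the summand obtained by pulling back $T_{Z_j}$.

Let $W$ be a component of a general fiber of
$X''\to\prod_{k\neq j}Z_k$. It is a quasi-\'etale cover of $Z_j$, and its
tangent space at a general point is the fiber of
$\mathcal A\oplus\mathcal B$. Thus
$$
\dim p_1(W)=\operatorname{rank}\mathcal A,\qquad
\dim p_2(W)=\operatorname{rank}\mathcal B,
$$
and therefore $W=p_1(W)\times p_2(W)$. By the choice of $g$, either
$\mathcal A$ or $\mathcal B$ is zero.

It follows that the pull-back of $\mathcal F_i$ to $X'$ is the sum of some
of the $T_{Z_j}$. In other words, there are a subset $S_i$ and a
generically finite morphism
$$
g_i:\prod_{j\in S_i}Z_j\to Y_i
$$
such that $f_i\circ g$ is the projection followed by $g_i$. Equation
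\eqref{one} holds. Put $I_j=\{i\mid j\in S_i\}$, and merge into one factor
those $Z_j$ that have the same $I_j$. Since the weights are positive,
\eqref{one} now implies $I_j\not\subset I_k$ for $j\neq k$.

\medskip
\emph{Step 4. The product descends to $X$.}
Put $d=\deg g$ and $d_i=\deg g_i$. By Lemma \ref{cover},
$$
\prod_j v(Z_j)=d\,v(X),\qquad \prod_{j\in S_i}v(Z_j)\geq d_i\,v(Y_i).
$$
By \eqref{one} and our assumption, $d\geq\prod d_i^{c_i}$.

Let $x\in X$ be general and put $\Sigma=g^{-1}(x)$. Then $|\Sigma|=d$, and
$\Sigma_{S_i}$ is contained in $g_i^{-1}(f_i(x))$, which has $d_i$ points.
So equality holds in Lemma \ref{shearer}. Writing $\Sigma_j(x)$ for the
projection of $\Sigma$ to $Z_j$, we obtain
\begin{equation}\label{prod}
g^{-1}(x)=\prod_j\Sigma_j(x),\qquad
g_i^{-1}(f_i(x))=\prod_{j\in S_i}\Sigma_j(x).
\end{equation}

Let $\sigma_j:X\dashrightarrow\operatorname{Sym}^dZ_j$ send $x$ to the
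push-forward of the cycle $g^{-1}(x)$. By \eqref{prod}, $\sigma_j(x)$ and
$\Sigma_j(x)$ determine each other. Let $X_j$ be the closure of the image
of $\sigma_j$.

For every $i\in I_j$, \eqref{prod} shows that $\sigma_j(x)$ is determined
by $f_i(x)$. So $\sigma_j\circ g$ does not depend on the coordinates
outside $S_i$. Since $\bigcap_{i\in I_j}S_i=\{j\}$, it depends only on the
$j$-th coordinate. Hence
$(\sigma_j)_j:X\dashrightarrow\prod X_j$ is dominant. By \eqref{prod} it is
generically injective, so it is birational. Finally, \eqref{prod} shows
that $f_i(x)$ and $(\sigma_j(x))_{j\in S_i}$ determine each other. Thus
$f_i$ is birationally equivalent to the projection onto
$\prod_{j\in S_i}X_j$.
\end{proof}

\section{An inequality for nef divisors}\label{s5}

It remains to prove the following theorem. Its proof does not use Section
\ref{s4}.

\begin{thm}\label{nef}
Let $(g_i:Z\to Z_i,\ c_i)$ be a balanced system of smooth complex
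projective varieties, with $r=\dim Z$ and $r_i=\dim Z_i$. Let $L_i$ be a
nef $\bQ$-divisor on $Z_i$. Then
$$
\frac{(\sum c_ig_i^*L_i)^r}{r!}\geq
\prod_i\left(\frac{L_i^{r_i}}{r_i!}\right)^{c_i}.
$$
\end{thm}

For a tuple $B$ of linear maps $B_i:\bC^r\to\bC^{r_i}$, put
$$
\gamma(B)=\inf\frac{\det(\sum c_iB_i^*A_iB_i)}{\prod(\det A_i)^{c_i}},
$$
where the $A_i$ run over the positive definite Hermitian matrices of size
$r_i$. As an infimum of continuous functions, $\gamma$ is upper
semicontinuous. The next lemma is well known (cf.\ \cite{BCCT,GGOW}).

\begin{lem}\label{cap}
If $B$ is balanced, then $\gamma(B)>0$.
\end{lem}

\begin{proof}
Taking $V=\bigcap\ker B_i$ in Definition \ref{bal}, we see that this
intersection is zero. So $A=\sum c_iB_i^*A_iB_i$ is positive definite. The
matrices $C_i=A_i^{1/2}B_iA^{-1/2}$ satisfy
$\sum c_iC_i^*C_i=\mathrm{id}$, and so they lie in a compact set that does
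not depend on the $A_i$. Let $\Psi$ be as in Proposition \ref{git}. By
\eqref{semi},
$$
|\Psi(C)|^2=
\left(\frac{\prod(\det A_i)^{c_i}}{\det A}\right)^{N}|\Psi(B)|^2 .
$$
The left side is bounded and $\Psi(B)\neq0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
By continuity we may assume that the $L_i$ are ample. Put
$v_i=L_i^{r_i}/r_i!$.

Choose a coordinate chart of $Z$ on which the system is everywhere
balanced and which each $g_i$ maps into a coordinate chart of $Z_i$. Let
$B(z)$ be the tuple of Jacobian matrices at $z$. The function
$z\mapsto\gamma(B(z))$ is finite, positive and upper semicontinuous. By
Baire's theorem it has a point of continuity. We center the coordinates at
this point and at its images, and put $\gamma_0=\gamma(B(0))$.

Fix $0<\varepsilon<1$. Choose balls $U_i$ around the origins, relatively
compact in the charts of the $Z_i$. Choose a ball $U$ around the origin of
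$Z$ such that $g_i(U)\subset U_i$ for all $i$ and
\begin{equation}\label{low}
\gamma(B(z))\geq(1-\varepsilon)\gamma_0\quad\text{for }z\in U .
\end{equation}
Next choose positive definite $A_i$ such that
$A=\sum c_iB_i(0)^*A_iB_i(0)$ satisfies
\begin{equation}\label{up}
\det A\leq(1+\varepsilon)\gamma_0\prod(\det A_i)^{c_i}.
\end{equation}

For $t>0$, the Gaussian
$$
\rho_{i,t}(w)=(t/\pi)^{r_i}(\det A_i)\exp(-t\,w^*A_iw)
$$
has integral $1$ over $\bC^{r_i}$ for the Lebesgue measure $d\lambda$.
Multiply it by a cut-off function with values in $[0,1]$, equal to $1$ on
$U_i$ and compactly supported in the chart. The result has integral less
than $1$. Adding a positive volume form, we get a smooth positive volume
form $\mu_{i,t}$ on $Z_i$, of total mass $1$, with
$\mu_{i,t}\geq\rho_{i,t}\,d\lambda$ on $U_i$. By Yau's theorem \cite{Y},
there is a K\"ahler form $\omega_{i,t}\in c_1(L_i)$ such that
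$$
\omega_{i,t}^{r_i}/r_i!=v_i\,\mu_{i,t}.
$$

The form $\omega_t=\sum c_ig_i^*\omega_{i,t}$ is semipositive and
represents $\sum c_ig_i^*L_i$. Apply the definition of $\gamma$ to the
Hermitian matrices of the forms $\omega_{i,t}$. By \eqref{low}, on $U$ we
have
$$
\frac{\omega_t^r}{r!}\geq(1-\varepsilon)\gamma_0
\prod_i\bigl(v_i\,\rho_{i,t}(g_i(z))\bigr)^{c_i}\,d\lambda .
$$
Integrating, we obtain
$$
\frac{(\sum c_ig_i^*L_i)^r}{r!}\geq
(1-\varepsilon)\gamma_0\,J_t\prod_iv_i^{c_i},
\qquad
J_t=\int_U\prod_i\rho_{i,t}(g_i(z))^{c_i}\,d\lambda(z).
$$

Substitute $z=u/\sqrt t$. The powers of $t$ cancel because
$\sum c_ir_i=r$, and $\sqrt t\,g_i(u/\sqrt t)\to B_i(0)u$ as $t\to\infty$.
By Fatou's lemma and \eqref{up},
\begin{align*}
\liminf_{t\to\infty}J_t
&\geq\frac{\prod(\det A_i)^{c_i}}{\pi^r}
\int_{\bC^r}e^{-u^*Au}\,d\lambda(u)\\
&=\frac{\prod(\det A_i)^{c_i}}{\det A}
\geq\frac{1}{(1+\varepsilon)\gamma_0}.
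\end{align*}
The constant $\gamma_0$ cancels, and we are left with
$$
\frac{(\sum c_ig_i^*L_i)^r}{r!}\geq
\frac{1-\varepsilon}{1+\varepsilon}\prod_iv_i^{c_i}.
$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
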